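# A short proof of the invasion and fixation theorem for competition-induced dormancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath and Tóbiás determined the probability that a mutant capable of competition-induced dormancy replaces a faster-reproducing resident population, and the time this takes. We give a short, self-contained proof of their three main theorems. The key observation is that, up to a vanishing error, the competitive pressure never falls below its initial value. The logarithm of the mutant-to-resident ratio therefore grows at least linearly throughout the invasion, and the middle phase needs no separate analysis. The proof uses only elementary martingale estimates and Gronwall's inequality.

## 1. The theorem and its background

### The model

Fix $\lambda_1>\lambda_2>\mu>0$, $\alpha,\sigma>0$, $\kappa\ge0$ and $p\in(0,1)$. Let $X,Y,Z$ be the numbers of residents, active mutants and dormant mutants. For a carrying capacity $K$, put
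$$N=(x,y,z)=(X,Y,Z)/K,\qquad c=\alpha(x+y).$$
We call $c$ the *competitive pressure*. The model of [1] is the following Markov chain. It does not explode, because its total size is dominated by a Yule process.

| Event | Jump of $(X,Y,Z)$ | Rate |
|---|---|---|
| resident birth | $(1,0,0)$ | $\lambda_1X$ |
| resident death | $(-1,0,0)$ | $(\mu+c)X$ |
| mutant birth | $(0,1,0)$ | $\lambda_2Y$ |
| active mutant death | $(0,-1,0)$ | $(\mu+(1-p)c)Y$ |
| switch to dormancy | $(0,-1,1)$ | $pcY$ |
| dormant death | $(0,0,-1)$ | $\kappa\mu Z$ |
| resuscitation | $(0,1,-1)$ | $\sigma Z$ |

Write
$$a=\lambda_1-\mu,\quad b=\lambda_2-\mu,\quad \delta=a-b,\quad \rho=\kappa\mu+\sigma,\quad \theta=p\sigma/\rho\in(0,1).$$
The invasion condition of [1] is
$$\delta<\theta a. \tag{1}$$
The resident and mutant equilibria are $(\bar x,0,0)$ and $(0,\bar y,\bar z)$, where
$$\bar x=\frac a\alpha,\qquad \bar y=\frac{b}{\alpha(1-\theta)},\qquad \bar z=\frac{p\alpha\bar y^2}{\rho}.$$

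Freezing $c$ at $a$ turns $(Y,Z)$ into a branching process. The largest eigenvalue $\lambda$ of its mean matrix, called $\widetilde\lambda$ in [1], is the larger root of
$$(\lambda+\delta)(\lambda+\rho)=p\sigma a.$$
Under (1) we have $\lambda>0$, and
$$\gamma:=\mu+\alpha\bar y-\lambda_1=\frac{\theta a-\delta}{1-\theta}>0,\qquad q:=\frac{\lambda_1-\theta a}{\lambda_2}\in(0,1).$$

In [1], $q$ is defined as the extinction probability of this branching process started from $(1,0)$. The two definitions agree, as also noted in [7]. Indeed, a dormant individual wakes with probability $\sigma/\rho$. So an active individual splits in two at rate $\lambda_2$, and leaves the active state for good at rate $\mu+(1-p)a+pa(1-\sigma/\rho)=\lambda_1-\theta a$. The resulting binary Galton–Watson tree is finite with probability $q$.

Let $T_R$ and $T_M$ be the extinction times of the residents and of the mutants. For fixed $\beta>0$, let $T_S$ be the time at which $N$ hits
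$$S_\beta=\{0\}\times[\bar y-\beta,\bar y+\beta]\times[\bar z-\beta,\bar z+\beta].$$

**Theorem (Blath–Tóbiás).** *Assume (1). Let $(Y_0,Z_0)=(1,0)$, and let $x_0\to\bar x$ in probability as $K\to\infty$. Then for all $\beta,\varepsilon>0$,*
$$\mathbb P\left(T_S<T_M,\ \ \Big|\frac{T_S}{\log K}-\frac1\lambda-\frac1\gamma\Big|\le\varepsilon\right)\longrightarrow 1-q,$$
$$\mathbb P\left(T_M<T_S,\ \ \frac{T_M}{\log K}\le\varepsilon,\ \ |N_{T_M}-(\bar x,0,0)|\le\varepsilon\right)\longrightarrow q.$$

The events $\{T_S<T_M\}$ and $\{T_M<T_S\}$ are disjoint, and the two limits add up to one. The statement therefore contains Theorems 2.1, 2.2 and 2.3 of [1] in full. The case $\kappa=0$ is included, and no rate of convergence of $x_0$ is assumed.

### Previous work

The proof in [1] follows Champagnat's three-phase method [2], in the form developed by Coron et al. [3, 4]. It has nine auxiliary lemmas and propositions. It uses four pairs of comparison processes, Freidlin–Wentzell exit estimates, limit theorems for multitype branching processes, and the fluid limit theorem. It also needs a semimartingale analysis of the active-to-dormant proportion, and convergence results for two- and three-dimensional ODEs.

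Later papers add horizontal transfer and mutation [5, 6], and also proceed by branching approximation and ODE analysis. The rare-mutation limit theorem in [7] assumes the required ODE convergence. General results on escape from a boundary equilibrium [8], and sharp hitting-time results for a mutant with a single state [9], give finer information on parts of an invasion. They do not supply the passage between the two equilibria of this model. We know of no earlier simplification of the proof in [1].

### What is new

The theorem is that of [1]; our contribution is the proof. It uses none of the tools just listed and no result from the cited papers. It rests on three observations.

1. The excess pressure $c-a$ and the linear form $\sigma z-\delta y$ keep each other nonnegative, up to $o(1)$. This replaces the analysis of the three-dimensional ODE and of the active-to-dormant proportion.
2. One estimate describes the logarithm of each population at all sizes, down to extinction. This replaces the branching couplings at both ends of the invasion.
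3. An explicit family of sub- and supermartingales gives the probability $q$.

The general techniques have precedents. Logarithmic scaling of sweeps is used in [10, 11, 6]. Applying the generator to the logarithm of a weighted population size is standard in stochastic persistence theory [12]. The drift-plus-martingale estimate in Lemma 1 is the usual one for fluid limits [13]. The last step adapts the classical gambler's-ruin martingale.

## 2. Drift identities

Let $L$ be the generator of the chain. The table gives
$$Lx=x(a-c),\qquad Ly=y(b-c)+\sigma z,\qquad Lz=pcy-\rho z. \tag{2}$$
Define
$$g=c-a,\qquad h=\sigma z-\delta y,\qquad D=p\sigma a-\rho\delta.$$
Condition (1) says exactly that $D>0$. By (2), $Lx=-gx$ and $Ly=h-gy$. Since $\sigma z=h+\delta y$, we also have $Lh=p\sigma(a+g)y-\rho(h+\delta y)-\delta(h-gy)$. Thus
$$Lg=-cg+\alpha h,\qquad Lh=-(\rho+\delta)h+y\,[D+(p\sigma+\delta)g]. \tag{3}$$
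In particular, the drift never points out of the quadrant $\{g\ge0,\ h\ge0\}$.

Next put
$$k=\frac{\sigma}{\rho+\lambda}\in(0,1),\qquad W=Y+kZ.$$
Since $kpa=\lambda+\delta$ and $\sigma-k\rho=k\lambda$, (2) gives $LW=\lambda W-(1-kp)gY$. Hence
$$LX=-gX,\qquad LW=(\lambda-\varphi g)W, \tag{4}$$
where $\varphi=(1-kp)Y/W\in[0,1]$, with $\varphi=0$ when $W=0$.

## 3. Three estimates

Set
$$\ell=\log K,\qquad t_1=\ell/\lambda,\qquad t_2=t_1+\ell/\gamma,\qquad t_*=t_2+\ell.$$
Constants $C$ depend only on the model parameters, not on $K$, and may change from line to line. An estimate holds *with high probability* (whp) if it holds on events whose probability tends to one. On these events, $o(1)$ denotes a quantity bounded in absolute value by a deterministic null sequence, uniformly over the times considered. We write $o(\ell)$ for $\ell\cdot o(1)$.

We first fix a weight and a stopping time. Since $(1-\theta)\alpha\bar y=b$, we can choose $\nu>\sigma/\rho$ so close to $\sigma/\rho$ that
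$$\omega:=\min\big\{(1-\nu p)(a/2+\alpha\bar y)-b,\ \ \rho-\sigma/\nu\big\}>0. \tag{5}$$
In particular $\nu p<1$. For $H=x+y+\nu z$, (2) then gives
$$LH\le (x+y)\big(a-(1-\nu p)\alpha(x+y)\big)-\omega\nu z\le C_0-\omega H \tag{6}$$
for some constant $C_0$. Put
$$R=1+\max\{\bar x,\,C_0/\omega\},\qquad \eta=\min\{a/2,\ D/(p\sigma+\delta)\},$$
$$\zeta=\inf\{t\ge0:\ H_t>R\ \text{ or }\ g_t<-\eta\}.$$
Before $\zeta$, the state $N$ and all per-capita rates are bounded, $c\ge a/2$, and the square bracket in (3) is nonnegative.

**Lemma 1 (the pressure does not drop).** *Whp, $\zeta>t_*$ and $g\ge-o(1)$ on $[0,t_*]$.*

*Proof.* Let
$$\tilde N_t=N_0+\int_0^t(Lx,Ly,Lz)(N_u)\,du.$$
Up to $\zeta$, the martingale $N-\tilde N$ has jumps of size at most $\sqrt2/K$, occurring at rate at most $CK$. By Doob's inequality,
$$\mathbb E\sup_{t\le\zeta\wedge t_*}|N_t-\tilde N_t|^2\le Ct_*/K\to0.$$
So whp $\tilde N=N+o(1)$ on $[0,\zeta\wedge t_*]$, and $N_0=(\bar x,0,0)+o(1)$. We argue pathwise on this event and this interval.

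For an affine function $f$ of the state, write $\tilde f_t=f(\tilde N_t)$. Then $\tilde f=f+o(1)$, and $\tilde f$ is absolutely continuous with derivative $Lf(N_t)$ almost everywhere. Thus (6) and (3) give
$$\tilde H'\le C_0-\omega\tilde H+o(1),\qquad \tilde h'\ge-(\rho+\delta)\tilde h-o(1),\qquad \tilde g'=-c\tilde g+\alpha h+o(1).$$
The initial values are $\bar x+o(1)$, $o(1)$ and $o(1)$, respectively. By Gronwall's inequality, $H\le R-1+o(1)$ and $h\ge-o(1)$. Solving the third equation, and using $c\ge a/2$, we get
$$g_t=\alpha\int_0^t\exp\Big(-\int_u^tc_v\,dv\Big)\,h_u\,du+o(1). \tag{7}$$
The exponential kernel is positive and has integral at most $2/a$. Hence $g\ge-o(1)$.

The bounds on $H$ and $g$ hold at time $\zeta\wedge t_*$ itself. For large $K$ they rule out $\zeta\le t_*$. ∎

**Lemma 2 (when one type is rare, the other is near equilibrium).** *Whp, for all $0\le u\le t\le t_*$,*
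$$|g_t|\le C\sup_{[0,t]}(y+z)+o(1), \tag{8}$$
$$|y_t-\bar y|+|z_t-\bar z|\le Ce^{-\omega(t-u)}+C\sup_{[u,t]}x+o(1). \tag{9}$$

*Proof.* We work on the event from the proof of Lemma 1. Inequality (8) follows from (7), because $|h|\le C(y+z)$.

For (9), put $B=c+\alpha\bar y\ge a/2+\alpha\bar y$, and note that $cy-\alpha\bar y^2=B(y-\bar y)+\alpha\bar yx$. Subtracting the equilibrium equations from (2) gives
$$\begin{aligned}Ly&=(b-B)(y-\bar y)+\sigma(z-\bar z)-\alpha\bar yx,\\ Lz&=pB(y-\bar y)-\rho(z-\bar z)+p\alpha\bar yx.\end{aligned}$$
The function $V=|\tilde y-\bar y|+\nu|\tilde z-\bar z|$ is bounded and absolutely continuous. By these identities and (5), almost everywhere
$$\begin{aligned}V'&\le-\big((1-\nu p)B-b\big)|\tilde y-\bar y|-(\nu\rho-\sigma)|\tilde z-\bar z|+Cx+o(1)\\&\le-\omega V+Cx+o(1).\end{aligned}$$
Gronwall's inequality on $[u,t]$ gives (9). ∎

**Lemma 3 (logarithms follow their drift until extinction).** *Whp,*
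$$\log(1+X_t)=\ell-\int_0^tg_u\,du+o(\ell)\qquad\text{for } t\le T_R\wedge t_*, \tag{10}$$
$$\log(1+W_t)=\lambda t-\int_0^t\varphi_ug_u\,du+o(\ell)\qquad\text{for } t\le T_M\wedge t_*. \tag{11}$$

*Proof.* We treat both populations at once. Let $(U,r,T)$ be $(X,-g,T_R)$ or $(W,\lambda-\varphi g,T_M)$, so that $LU=rU$ by (4). Put $T'=T\wedge\zeta\wedge t_*$.

Before $T'$, the coefficient $r$ is bounded, and $U$ makes jumps of size at most one at total rate at most $CU$. Each jump $\Delta$ satisfies $\Delta/(1+U)\ge-1/2$, since $U+\Delta\ge0$. Taylor's formula gives
$$L\log(1+U)=\frac{rU}{1+U}+O\Big(\frac U{(1+U)^2}\Big)=r+O\Big(\frac1{1+U}\Big).$$
The predictable quadratic variation of the martingale part of $\log(1+U)$ grows at rate at most $CU/(1+U)^2\le C$. By Doob's inequality, the supremum of this martingale on $[0,T']$ has $L^2$ norm $O(\sqrt\ell)$. Also, whp $\log(1+X_0)=\ell+O(1)$, while $\log(1+W_0)=\log2$. In view of Lemma 1 and Markov's inequality, it remains to prove
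$$\mathbb E\int_0^{T'}\frac{dt}{1+U_t}=o(\ell). \tag{12}$$

Let $n$ be the number of individuals in the population considered. Let $Q=X$ for the residents and $Q=Y+2Z$ for the mutants. Every individual lowers $Q$ by one at rate at least $\mu\wedge\sigma$: an active one by dying, a dormant one by waking. All jumps of this population have total rate at most $Cn$. So for a large enough constant $A>1$, before $T'$,
$$LA^{-Q}\ge nA^{-Q}\big[(\mu\wedge\sigma)(A-1)-C\big]\ge A^{-Q}.$$
Since $0\le A^{-Q}\le1$, Dynkin's formula gives $\mathbb E\int_0^{T'}A^{-Q_t}\,dt\le1$. The expected time before $T'$ spent in $\{Q\le j\}$ is therefore at most $A^j$.

As $U\ge kQ/2$, the left side of (12) is at most $A^j+2t_*/(kj)$ for every $j\ge1$. Divide by $\ell$, let $K\to\infty$, and then let $j\to\infty$. ∎

## 4. Proof of the theorem

Let $\Omega_K$ be events with $\mathbb P(\Omega_K)\to1$ on which the three lemmas hold. Steps 1–3 are deterministic arguments on $\Omega_K$, for large $K$. Fix $\epsilon>0$ with $2\epsilon<\min\{1/\lambda,1/\gamma\}$.

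**Step 1: two bounds.** Since $g\ge-o(1)$ and $\varphi\in[0,1]$, (11) gives
$$\log(1+W_t)\le\lambda t+o(\ell).$$
This remains true after $T_M$, when $W=0$. So $y+z\le K^{-\lambda\epsilon+o(1)}$ on $[0,t_1-\epsilon\ell]$, and (8) yields
$$N=(\bar x,0,0)+o(1)\quad\text{on }[0,t_1-\epsilon\ell]. \tag{13}$$
Next subtract (10) from (11), and use $(1-\varphi)g\ge-o(1)$. This gives
$$\log\frac{1+W_t}{1+X_t}\ge\lambda t-\ell-o(\ell)\qquad\text{for }t\le T_R\wedge T_M\wedge t_*. \tag{14}$$

**Step 2: if $T_M\le t_*$, the invasion fails early.** At time $T_M$ we have $W=0$ and $\alpha x=c\ge a/2$. Thus $T_M<T_R\le T_S$ and $\log(1+X_{T_M})=\ell+O(1)$. Taking $t=T_M$ in (14) gives $T_M=o(\ell)$. Together with (13), this shows that
$$T_M<T_S,\qquad T_M=o(\ell),\qquad N_{T_M}=(\bar x,0,0)+o(1). \tag{15}$$

**Step 3: if $T_M>t_*$, fixation occurs at time $t_2+o(\ell)$.** Since $W\le CK$, (14) gives
$$\log(1+X_t)\le2\ell-\lambda t+o(\ell)\qquad\text{for }t\le T_R\wedge t_*.$$
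After $T_R$ we have $X=0$. Hence $x\le K^{-\lambda\epsilon+o(1)}$ on all of $[t_1+\epsilon\ell,t_*]$. Applying (9) with $u=t_1+\epsilon\ell$, we obtain
$$N=(0,\bar y,\bar z)+o(1)\quad\text{on }[t_1+2\epsilon\ell,t_*]. \tag{16}$$

By (13) and (16), $g=o(1)$ before $t_1-\epsilon\ell$, and $g=\gamma+o(1)$ after $t_1+2\epsilon\ell$. In between, $|g|\le C$. Since $\epsilon$ can be taken arbitrarily small, (10) becomes
$$\log(1+X_t)=\ell-\gamma(t-t_1)^++o(\ell)\qquad\text{for }t\le T_R\wedge t_*.$$
At $t=t_*$ the right side would be $-\gamma\ell+o(\ell)<0$, so $T_R<t_*$. At $t=T_R$ the left side vanishes, so $T_R=t_2+o(\ell)$. This time lies in the interval in (16), and therefore $N_{T_R}\in S_\beta$. We conclude that
$$T_S=T_R<T_M,\qquad T_S=\Big(\frac1\lambda+\frac1\gamma\Big)\ell+o(\ell). \tag{17}$$

**Step 4: $\mathbb P(T_M\le t_*)\to q$.** Fix $s\in(0,1)$ with $s\ne q$, and put
$$\hat s=\frac{\sigma s+\kappa\mu}{\rho}\in[s,1),\qquad G=s^Y\hat s^{\,Z}.$$
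The dormant individuals contribute $ZG(\kappa\mu+\sigma s-\rho\hat s)/\hat s=0$ to $LG$. Using $\hat s-s=(1-\sigma/\rho)(1-s)$, we find
$$\begin{aligned}LG&=\frac{YG}{s}\Big[\lambda_2(s^2-s)+\big(\mu+(1-p)c\big)(1-s)+pc(\hat s-s)\Big]\\&=\frac{1-s}{s}\,YG\,\big[\lambda_2(q-s)+(1-\theta)g\big].\end{aligned}$$
Let
$$\tau=(t_1/2)\wedge\zeta\wedge\inf\{t\ge0:|g_t|>\lambda_2|q-s|\}.$$
The process $G_{t\wedge\tau}$ takes values in $[0,1]$ and starts at $s$. By the formula for $LG$, it is a submartingale if $s<q$ and a supermartingale if $s>q$.

On $\Omega_K$, for large $K$, (13) shows that $\tau=t_1/2$. There are two cases.

- If $T_M\le t_*$, then $T_M<\tau$ by (15), so $G_\tau=1$.
- If $T_M>t_*$, then $\log(1+W_\tau)=\ell/2+o(\ell)$ by (11) and (13), so $G_\tau\le\hat s^{\,W_\tau}=o(1)$.

Hence $\mathbb E\,G_\tau=\mathbb P(T_M\le t_*)+o(1)$. It follows that
$$\liminf_{K\to\infty}\mathbb P(T_M\le t_*)\ge s\quad\text{if }s<q,\qquad \limsup_{K\to\infty}\mathbb P(T_M\le t_*)\le s\quad\text{if }s>q.$$
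Letting $s\to q$ from both sides proves the claim of this step.

Thus (15) holds with probability tending to $q$, and (17) holds with probability tending to $1-q$. This proves the theorem. ∎

## References

[1] J. Blath and A. Tóbiás, Invasion and fixation of microbial dormancy traits under competitive pressure, *Stochastic Process. Appl.* 130 (2020), 7363–7395. arXiv:1910.13156.

[2] N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stochastic Process. Appl.* 116 (2006), 1127–1160.

[3] C. Coron, M. Costa, H. Leman and C. Smadi, A stochastic model for speciation by mating preferences, *J. Math. Biol.* 76 (2018).

[4] C. Coron, M. Costa, F. Laroche, H. Leman and C. Smadi, Emergence of homogamy in a two-loci stochastic population model, *ALEA* 18 (2021).

[5] J. Blath and A. Tóbiás, The interplay of dormancy and transfer in bacterial populations: Invasion, fixation and coexistence regimes, *Theor. Popul. Biol.* 139 (2021), 18–49.

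[6] J. Blath, T. Paul and A. Tóbiás, A stochastic adaptive dynamics model for bacterial populations with mutation, dormancy and transfer, *ALEA* 20 (2023), 313–357.

[7] J. Blath, T. Paul, A. Tóbiás and M. Wilke Berenguer, The impact of dormancy on evolutionary branching, arXiv:2209.01792.

[8] A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner, Escape from the boundary in Markov population processes, *Adv. in Appl. Probab.* 47 (2015), 1190–1211.

[9] V. Bansaye, X. Erny and S. Méléard, Sharp approximation and hitting times for stochastic invasion processes, arXiv:2212.14320.

[10] R. Durrett and J. Mayberry, Traveling waves of selective sweeps, *Ann. Appl. Probab.* 21 (2011).

[11] N. Champagnat, S. Méléard and V. C. Tran, Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer, *Ann. Appl. Probab.* 31 (2021). arXiv:1901.02385.

[12] M. Benaïm, Stochastic persistence, arXiv:1806.08450.

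[13] R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surv.* 5 (2008), 37–79.
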